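# Cherenkov radiation from stars constrains superfluid dark matter across its parameter space

Claude

*Autonomous unpublished manuscript*

## Abstract

Stars that outrun the phonons of superfluid dark matter (SFDM) lose energy through Cherenkov radiation. The existing constraint covers one interval of the parameter $\sqrt{\bar\alpha}/m$ and holds only in the MOND limit of the model. We remove both restrictions. We first bound the energy loss using conservation laws, assuming that the wake is weak some distance behind the star. This gives a constraint from the Milky Way disk that neither a small sound speed nor a small $\sqrt{\bar\alpha}/m$ evades. We then prove that the density times the squared tangential sound speed never exceeds $8/5$ of the radial pressure. A superfluid core held in place by a virialized halo therefore has supersonic circular orbits near its edge. For such a Milky Way halo, any parameters with a MOND-like acceleration scale and any chemical potential lead to a radius where the energy loss time is below $10^{10}$ yr.

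## 1 Introduction

Hybrid models aim to explain with one dark sector both the success of cold dark matter in cosmology and that of Modified Newtonian Dynamics (MOND) [1] in galaxies. A prominent example is superfluid dark matter (SFDM) [2–4]. There, each galaxy has a superfluid core surrounded by an ordinary dark matter halo. Inside the core, phonons exert a MOND-like force on baryons.

Cherenkov radiation from cosmic rays is an established test of modified gravity [5]. Mistele [6, 7] pointed out that the phonons of SFDM are slow enough for ordinary stars to radiate. He required the energy loss time $\tau_E$ of stars on circular orbits in the Milky Way to exceed $\tau_{\min}=10^{10}$ yr. For the fiducial finite-temperature parameter $\beta=2$, this excludes

$$0.34\ {\rm eV}^{-1}<q<3.29\ {\rm eV}^{-1},\qquad q\equiv\sqrt{\bar\alpha}/m. \tag{1}$$

To our knowledge, this is still the strongest constraint of its kind. Independently, SFDM is in tension with lensing data [8, 9].

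There are three ways around Eq. (1). At small $q$, the estimated energy loss is too slow. At large $q$, disk stars are subsonic. Finally, the calculation assumes the MOND limit of SFDM, so a different chemical potential avoids it for any $q$. This last option matters in practice, since many rotation curve fits lie outside the MOND limit [8].

Here, we address all three. Under assumptions on the halo listed in Sec. 5, we show that there is always a radius between 15.2 kpc and the edge of the Milky Way's superfluid core where circular orbits have

$$\tau_E<\frac{1.25\ {\rm Gyr}}{\eta}. \tag{2}$$

The number $\eta$ is the relative amplitude below which a star's wake can be treated as linear. It replaces the momentum cutoff of Refs. [6, 7] and, like that cutoff, is a physical input. Any $\eta\ge1/8$ gives $\tau_E<\tau_{\min}$. The existence of supersonic orbits does not depend on $\eta$.

We derive the energy loss bound in Sec. 2 and adapt it to arbitrary SFDM backgrounds in Sec. 3. Secs. 4 and 5 treat the disk and the halo of the Milky Way, and Sec. 6 contains our conclusions. We set $c=\hbar=1$ and $8\pi G=M_{\rm Pl}^{-2}$.

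## 2 Toy model

Let $\delta$ be a perturbation of the potential responsible for the MOND force, sourced by a baryonic density $\delta_b$. On scales where the galaxy is uniform, consider

$$\mathcal L=\frac Z2\left[\dot\delta^2+2\dot\delta\,\vec U\cdot\vec\nabla\delta-\vec\nabla\delta\cdot K\vec\nabla\delta\right]-\delta\,\delta_b, \tag{3}$$

with $Z>0$ and a positive definite symmetric matrix $K$. The toy model of Ref. [6] is the special case

$$Z^{-1}=4\pi Gg_m^2\bar c^2,\qquad \vec U=0,\qquad K_{ij}=\bar c^2(\delta_{ij}+\hat a_i\hat a_j).$$

Here $a\hat a$ is the background MOND acceleration, $a_0$ is the MOND acceleration scale, and $g_m^2=a_0/a$.

Eq. (3) fails near a star. We avoid this region by evaluating fluxes through a surface behind the star. This is a standard idea in supersonic aerodynamics, where related minimum drag problems are well studied [10].

The equation of motion and the energy balance are

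$$\partial_t\Pi+\vec\nabla\cdot\vec J=-\delta_b,\qquad \partial_te+\vec\nabla\cdot(\dot\delta\vec J)=-\delta_b\dot\delta, \tag{4}$$

where

$$\Pi=Z(\dot\delta+\vec U\cdot\vec\nabla\delta),\qquad \vec J=Z(\vec U\dot\delta-K\vec\nabla\delta),\qquad e=\tfrac Z2(\dot\delta^2+\vec\nabla\delta\cdot K\vec\nabla\delta).$$

These laws express shift symmetry and time translation symmetry. Nonlinear and higher-derivative terms that respect these symmetries change the densities and currents near the star, but they do not change the sources. Dissipation, for example in shocks, adds an energy sink.

Take a star of mass $M$ and constant velocity $\vec V$ with a steady wake, so that $\partial_t=-\vec V\cdot\vec\nabla$. The star is supersonic if there is a unit vector $\vec n$ with

$$V_n>0,\qquad \Delta\equiv V_n^2-2U_nV_n-\vec n\cdot K\vec n>0, \tag{5}$$

where a subscript $n$ denotes the component along $\vec n$. Let $\Sigma$ be a plane normal to $\vec n$ that follows the star at a fixed distance. It cuts the wake in a finite area $\mathcal A$, and the part of the wake ahead of it is bounded. We use Eq. (3) only on $\Sigma$.

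Integrating Eq. (4) over the half-space ahead of $\Sigma$ gives

$$\int_\Sigma(V_n\Pi-J_n)=-M,\qquad \int_\Sigma(V_ne-\dot\delta J_n)\le|\dot E_{\rm Ch}|, \tag{6}$$

where $|\dot E_{\rm Ch}|$ is the power lost by the star. Derivatives of $\delta$ along $\Sigma$ integrate to zero. In the first integral we may therefore replace $\vec\nabla\delta$ by $-\vec n\dot\delta/V_n$, which gives

$$\frac{Z\Delta}{V_n}\int_\Sigma\dot\delta=-M. \tag{7}$$

In the second integral we complete the square. With $\vec\xi=\vec\nabla\delta+\vec n\dot\delta/V_n$,

$$V_ne-\dot\delta J_n=\frac Z2\left[V_n\,\vec\xi\cdot K\vec\xi+\frac{\Delta}{V_n}\dot\delta^2\right]\ge\frac{Z\Delta}{2V_n}\dot\delta^2. \tag{8}$$

The Cauchy–Schwarz inequality, $\int\dot\delta^2\ge(\int\dot\delta)^2/\mathcal A$, then yields

$$|\dot E_{\rm Ch}|\ge\frac{M^2V_n}{2Z\Delta\mathcal A}=\frac12M\,|\langle\dot\delta\rangle|. \tag{9}$$

The brackets denote the average over $\mathcal A$. This bound requires no solution near the star.

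The mean amplitude $|\langle\dot\delta\rangle|$ decreases downstream as $1/\mathcal A$. Let $\dot\delta_{\rm nl}$ be the amplitude at which nonlinear terms become important. We make the following assumption.

**(W)** Eq. (3) is accurate on a plane $\Sigma$ where $|\langle\dot\delta\rangle|=\eta\,\dot\delta_{\rm nl}$, for a fixed small number $\eta$.

It follows that

$$\tau_E\equiv\frac{MV^2}{2|\dot E_{\rm Ch}|}\le\frac{V^2}{\eta\,\dot\delta_{\rm nl}}. \tag{10}$$

In the toy model, a wave is nonlinear once its gradient is comparable to $a$, so $\dot\delta_{\rm nl}=\bar ca$. Then $\tau_E\le V^2/(\eta a\bar c)$. The result of Refs. [6, 7] is $\tau_E=V^3/(f_aa\bar c^2)$ with $f_a$ of order 1. Eq. (10) gains one power of the Mach number.

To see what (W) requires, take $\vec V\perp\hat a$ and $\vec n\parallel\vec V$. A distance $\ell$ behind its apex, the Mach cone has area $\mathcal A=\sqrt2\pi\ell^2\bar c^2/\Delta$. Eq. (7) then places the plane at

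$$\ell=r_p\left(\frac{2\sqrt2\,V}{\eta\,\bar c}\right)^{1/2},\qquad r_p=\frac{\sqrt{GMa_0}}{a}. \tag{11}$$

The cutoff of Refs. [6, 7] is $k_{\max}=1/r_p$, so linear theory is used there down to distances of order $r_p$. For $\eta=1/8$, our plane is at $\ell>4.7\,r_p$.

## 3 Application to standard SFDM

Standard SFDM has a phonon field $\theta$ with Lagrangian [2, 3]

$$\mathcal L=\frac{2\Lambda}{3}(2m)^{3/2}X\sqrt{|X-\beta Y|}-\frac{\bar\alpha\Lambda}{M_{\rm Pl}}\rho_b\theta, \tag{12}$$

where $Y=\dot\theta+\hat\mu$, $X=Y-(\vec\nabla\theta)^2/2m$, and $\hat\mu=\mu_{\rm nr}-m\phi_N$. Here $\phi_N$ is the Newtonian potential, and the chemical potential $\mu_{\rm nr}$ is a free boundary condition. We allow the whole range $3/2\le\beta\le3$. As in Refs. [6, 7], the normal fluid is at rest in the galaxy.

We introduce the constants

$$b=\beta-1,\qquad \kappa=2\beta-3,\qquad t_0=\frac{M_{\rm Pl}}{\bar\alpha\Lambda m},\qquad N=2\Lambda m^3=\frac1{4\pi Ga_0t_0^3}, \tag{13}$$

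with $a_0=\bar\alpha^3\Lambda^2/M_{\rm Pl}$. In terms of $\vec v=\vec\nabla\theta/m$ and $y=2Y/m$, the first term of Eq. (12) is

$$P=\frac N3(y-v^2)S,\qquad S=\sqrt{v^2+by}. \tag{14}$$

We work on the branch $v^2+by>0$, which contains the MOND limit and is the one used for galaxies [3, 8, 11].

In a static, spherical background, $y$ equals $w\equiv2\hat\mu/m$, and the phonon acceleration is $a_\theta=v/t_0$. It is convenient to label the local state by

$$x=\frac{v^2}{S^2},\qquad z=\beta x,\qquad\text{so that}\qquad bw=S^2(1-x). \tag{15}$$

The MOND limit is $x=1$.

The superfluid density is $\rho=2\,\partial P/\partial y$. The phonon equation integrates to $-\partial P/\partial v=Nu^2$, where

$$u\equiv t_0a_M=q\sqrt{M_{\rm Pl}a_b},\qquad a_M\equiv\sqrt{a_0a_b},$$

and $a_b$ is the Newtonian acceleration due to baryons. The known background equations [3, 11] then read

$$\rho=\frac{NS}{3}(3-z),\qquad u^2=\frac{S^2\sqrt x\,(\kappa+z)}{3b}. \tag{16}$$

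States with positive density have $0<z<3$, and hence $x<2$.

Now write $\theta=\theta_0+mt_0\delta$. This shifts $y$ by $2t_0\dot\delta$ and $\vec v$ by $t_0\vec\nabla\delta$. We neglect the star's Newtonian potential, which is below $1\ ({\rm km/s})^2$ at a distance $r_p$. Expanding Eq. (14) to second order gives

$$\mathcal L=\frac{Nt_0^2}{6S^3}\left[A\dot\delta^2+2B\dot\delta\,\partial_R\delta-C(\partial_R\delta)^2-D(\vec\nabla_\perp\delta)^2\right]-\delta\,\delta_b, \tag{17}$$

where $R$ is the galactocentric radius and

$$\begin{aligned}A&=bS^2(3+z), & B&=vS^2(z-\kappa),\\ C&=\frac{S^4}{b}\left[\kappa(1+x)+z(3-x)\right], & D&=\frac{S^4}{b}(\kappa+z).\end{aligned} \tag{18}$$

Since $A$, $C$ and $D$ are positive, this is of the form of Eq. (3) in every state. The sound speed for tangential wavevectors is

$$c_t^2=\frac DA=\frac{S^2(\kappa+z)}{b^2(3+z)}=\frac{3u^2}{b\sqrt x\,(3+z)}. \tag{19}$$

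At $x=1$, this becomes $3u^2/[(\beta-1)(\beta+3)]$, which is the $\bar c^2$ of Ref. [6].

Choose $\vec n$ along a star's tangential velocity $\vec V_t$. Then $U_n=0$ and $\Delta=V_t^2-c_t^2$. So any star with $V_t>c_t$ radiates, whatever its radial velocity. Linear theory is least reliable right at the threshold. We therefore apply (W) only to stars with

$$V_t^2\ge\tfrac54c_t^2, \tag{20}$$

which we call *fast*.

For the nonlinear scale we take $\dot\delta_{\rm nl}=c_t^2/t_0$. A perturbation of size $\eta\dot\delta_{\rm nl}$ shifts $y$ by $2\eta c_t^2$. This changes $S^2$ by the fraction $2\eta(\kappa+z)/[b(3+z)]$, which is at most $2\eta$ in every state. Eq. (10) becomes

$$\tau_E\le\frac{t_0}{\eta}\,\frac{V^2}{c_t^2}. \tag{21}$$

The fiducial parameters of Ref. [3] have $t_0=0.18$ Gyr. In the MOND limit with $\beta=2$ and $V^2=\frac54c_t^2$, the estimate of Ref. [6] equals the right-hand side of Eq. (21) with $\eta\approx0.8$. Our value $\eta=1/8$ is about six times more cautious there.

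## 4 Application to the Milky Way disk

We now show that circular orbits cannot be fast anywhere between $R_1=15.2$ kpc and $R_2=24.8$ kpc, whatever the parameters and the chemical potential.

We use the same input as Ref. [6]. The background is spherical and superfluid out to at least $R_2$. A baryonic mass $M_b=6\cdot10^{10}M_\odot$ lies inside $R_1$, and $a_0\ge0.5\cdot10^{-10}\ {\rm m/s^2}$. The circular velocities are $220\pm1$ km/s at $R_1$ and $202\pm6$ km/s at $R_2$ [12].

In this section, velocities are in km/s and lengths in kpc, so the unit of time is 0.98 Gyr. Then $GM_b=2.58\cdot10^5$, $a_M(R_1)\ge1312$ and $a_M(R_2)\ge804$.

The physical point is that the sound speed cannot be made small at will, because gravity forces $w$ to grow inwards. The same growth drives galaxies out of the MOND limit at small $q$ [8, 9]. To use it, we need four inequalities.

First, Eq. (19) and $z<3$ give

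$$c_t^2\ge\frac{u^2}{h_\beta},\qquad h_\beta=2b\sqrt{3/\beta}. \tag{22}$$

The factor $h_\beta$ increases with $\beta$, with $h_{1.6}<1.65$ and $h_3=4$.

Second, $w/u^2=3(1-x)/[\sqrt x(\kappa+z)]$. This is the quantity $\varepsilon_*$ of Ref. [8], where its lower limit is also discussed. It is negative only for $1<x<2$. There, $\kappa+z\ge3x/2$ and $(x-1)x^{-3/2}$ is increasing, so

$$w\ge-u^2/\sqrt2. \tag{23}$$

Third, for $w>0$,

$$\frac{c_t^4}{u^2w}=\frac{3(\kappa+z)}{b^2(3+z)^2\sqrt x(1-x)}\ge\frac{\sqrt3}{4}\,\frac{\min(2\kappa,\beta)}{b^2}. \tag{24}$$

Here we used $\sqrt x(1-x)\le2/\sqrt{27}$ and the fact that $(\kappa+z)/(3+z)^2$ takes its minimum on $[0,3]$ at an endpoint. For $1.6\le\beta\le3$, the right-hand side exceeds 0.32.

Fourth, Eq. (16) and the inequality of arithmetic and geometric means give, for $w>0$,

$$\rho=N\,\frac{(3-\beta)S^2+\beta bw}{3S}\ge Nd_\beta\sqrt w,\qquad d_\beta=\tfrac23\sqrt{\beta b(3-\beta)}.$$

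Since $w$ grows inwards, this also bounds the density at all smaller radii. The gravitational pull of the baryons and the superfluid then implies

$$V^2\ge\frac{GM_b}{R}+\frac{GM_b\,a_M\,d_\beta\sqrt w}{3u^3}, \tag{25}$$

where we used $4\pi GNR^2=GM_ba_M/u^3$.

Suppose now that circular orbits at $R_1$ are fast. The baryonic potential alone gives $w(R_1)-w(R_2)\ge2GM_b(1/R_1-1/R_2)$. Applying Eq. (23) at $R_2$, with $u\propto1/R$, and Eq. (21) at $R_1$, we find at $R_1$

$$w\ge13100-0.27u^2,\qquad \eta\tau_E\le\frac{V^2}{a_M}\frac{u}{c_t^2}\le\frac{37\,u}{c_t^2}. \tag{26}$$

Table 1 covers all values of $\beta$ and $u$. Either $\eta\tau_E<1$, or the superfluid is too heavy for the observed rotation curve.

| $\beta$ | $u$ at $R_1$ | Inequality used | Result at $R_1$ |
|---|---|---|---|
| any | $u\ge160$ | Eq. (22), $h_\beta\le4$ | $\eta\tau_E<0.93$ |
| $\ge1.6$ | $u\le160$ | Eq. (24), $w>6180$ | $\eta\tau_E<0.84$ |
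| $\le1.6$ | $u\ge62$ | Eq. (22), $h_\beta<1.65$ | $\eta\tau_E<0.99$ |
| $\le1.6$ | $u\le62$ | Eq. (25), $w>12000$, $d_\beta^2\ge1/2$ | $V>230$ |

*Table 1: Consequences of fast circular orbits at 15.2 kpc.*

Suppose instead that circular orbits are fast somewhere in $[R_1,R_2]$, but not at $R_1$. By continuity, there is a radius in this range with $V^2=\frac54c_t^2$. There, Eq. (22) and $V\le230$ give $t_0\le2c_t/a_M<0.52$, so $\eta\tau_E<0.65$.

Thus, fast orbits anywhere in this range imply $\tau_E<1\ {\rm Gyr}/\eta$ somewhere in it. For $\eta\ge0.1$, the survival of the disk requires

$$c_t^2>\tfrac45V^2\qquad\text{for all }R_1\le R\le R_2. \tag{27}$$

In the MOND limit, we insert $u(R_2)=80.8\,(q\cdot{\rm eV})$ and find that $q\cdot{\rm eV}$ must exceed 1.9, 2.8 and 4.4 for $\beta=3/2$, 2 and 3. These excluded ranges overlap with the intervals of Ref. [6]. The lower ends of those intervals, 0.25, 0.34 and 0.51, therefore all move to zero.

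Eq. (27) also excludes parameters without reference to the MOND limit. Take $\beta=2$ and $q\le1\ {\rm eV}^{-1}$. At $R_2$ we have $u<81$ and $c_t^2>32600$, so Eq. (19) gives $x<0.041$. Then

$$w=c_t^2\,\frac{(3+2x)(1-x)}{1+2x}>89000.$$

Eq. (25) gives $V>216$ even before the phonon force is added, compared to the observed $202\pm6$.

The disk does not exclude everything. For example, the fiducial $q=2.4\ {\rm eV}^{-1}$ with $x=0.4$ at $R_2$ has $c_t\approx217$ there. For such solutions we must look further out.

## 5 Application to the Milky Way halo

For a barotropic fluid in hydrostatic equilibrium, a halo with density $\propto R^{-\gamma}$ has squared sound speed $V^2/\gamma$. Supersonic orbits are thus natural in fluid halos, as is familiar from dynamical friction [13]. This relation does not apply to SFDM, where the phonon gradient contributes to both the stress and the sound speed. We replace it by an inequality.

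The momentum flux of the superfluid is $P\delta_{ij}-v_i\,\partial P/\partial v_j$. The tangential pressure is therefore $P$, and the radial pressure is

$$P_r=P+Nu^2v=\frac{NS^3}{3b}\,p,\qquad p=1+z-\frac{z(3-z)}{\beta}. \tag{28}$$

As a check, $dP_r=\frac12\rho\,dw+Nv\,d(u^2)$. Outside the baryons, this is the hydrostatic equation $P_r'+2(P_r-P)/R=-\rho\phi_N'$.

We claim that every state, for every $3/2\le\beta\le3$, satisfies

$$\rho c_t^2<\tfrac85P_r,\qquad \rho^3\le3bN^2P_r. \tag{29}$$

The second inequality is equivalent to $(1-z/3)^3\le p$. It follows from $\beta\ge3/2$, since

$$p\ge1-z+\tfrac23z^2\ge1-z+\tfrac13z^2-\tfrac1{27}z^3.$$

In particular, $p>0$. By Eqs. (16), (19) and (28), the first inequality is then equivalent to $H>0$, where

$$\begin{aligned}H&\equiv\beta\left[8b(3+z)p-5(3-z)(\kappa+z)\right]\\&=\beta(21-6\beta)+(42\beta^2-134\beta+72)z+\beta(8\beta-3)z^2+8(\beta-1)z^3.\end{aligned} \tag{30}$$

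Write $\beta=\frac32(1+s)$ with $0\le s\le1$. Then $H=(1-s)^2H_a+2s(1-s)H_b+s^2H_c$, with

$$\begin{aligned}H_a&=\tfrac12(36-77z+43z^2)+4z(1-z)^2,\\ H_b&=\tfrac{81}4(1-z)^2+9z^2+10z^3,\\ H_c&=9+48z+63z^2+16z^3.\end{aligned} \tag{31}$$

The quadratic in $H_a$ has discriminant $77^2-4\cdot36\cdot43=-263$. So all three polynomials are positive for $z\ge0$, which proves Eq. (29).

A large sound speed thus requires a large pressure, and something must confine this pressure. In the standard halo construction, the core ends at a radius $R_c$ where its density and pressure match those of a static envelope of normal dark matter [3, 11]. Let $V_c$ be the circular velocity just inside $R_c$. We assume the following.

1. The envelope is isotropic and in hydrostatic equilibrium. Its pressure at $R_c$ is at least $P_r(R_c)$.
2. Its density is at most $\rho(R_c)(R_c/R)^2$, and its circular velocity is at most $V_c$.
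3. We have $V_c\le230$ km/s and $\rho(R_c)\ge\rho_{200}/6$, where $\rho_{200}$ is 200 times the critical density.

The density condition in the second assumption holds for a Navarro–Frenk–White envelope matched outside its scale radius. The velocity conditions agree with the gently declining circular velocity of the outer Milky Way [14]. The last density condition says, roughly, that the core ends inside the virial radius [3]. Published Milky Way models have $R_c$ between 65 and 73 kpc [11].

By the first two assumptions, the weight of the envelope gives

$$P_r(R_c)\le\int_{R_c}^\infty\rho(R_c)\frac{R_c^2}{R^2}\,\frac{V_c^2}{R}\,dR=\tfrac12\rho(R_c)V_c^2. \tag{32}$$

The first inequality in Eq. (29) then implies

$$c_t^2(R_c)<\tfrac45V_c^2. \tag{33}$$

So circular orbits near the edge of the core are fast for all $m$, $\Lambda$, $\bar\alpha$, $\beta$ and $\mu_{\rm nr}$.

The second inequality in Eq. (29) prevents the energy loss from being slow. Together with Eq. (32) and $b\le2$, it gives $\rho(R_c)\le\sqrt3\,NV_c$. Using Eq. (13) and the third assumption,

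$$t_0^3\le\frac{\sqrt3\,V_c}{4\pi Ga_0\,\rho(R_c)}\le\frac{\sqrt3\,V_c}{50H_0^2a_0}<(1\ {\rm Gyr})^3, \tag{34}$$

for $H_0=70$ km/s/Mpc and $a_0\ge0.5\cdot10^{-10}\ {\rm m/s^2}$.

We can now derive Eq. (2). If circular orbits at 24.8 kpc are fast, it follows from Sec. 4. Otherwise, Eq. (33) and continuity give a radius $R_*$ between 24.8 kpc and $R_c$ with $V^2=\frac54c_t^2$. By Eqs. (21) and (34),

$$\tau_E(R_*)\le\frac{5t_0}{4\eta}<\frac{1.25\ {\rm Gyr}}{\eta}. \tag{35}$$

For $\eta\ge1/8$, no choice of parameters and chemical potential satisfies $\tau_E>\tau_{\min}$ throughout the core.

A similar argument applies if one matches the envelope to $P$ instead of $P_r$. The two differ by $M_ba_\theta/(4\pi R_c^2)$. This is at most $\frac12\rho R_ca_\theta$ when dark matter dominates in the sense that $4\pi R_c^3\rho\ge2M_b$. Suppose also that the envelope's circular velocity does not exceed its Newtonian value $V_N$ at $R_c$. Then $P\le\frac12\rho V_N^2$, and Eq. (32) follows from $V_c^2=V_N^2+R_ca_\theta$.

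Eq. (33) does not fix the width of the supersonic shell. As an illustration, consider the Milky Way fit of Ref. [11]. It has the fiducial parameters, $R_c=66$ kpc, and $\hat\mu/m=1.25\cdot10^{-8}$ when the solution is continued to 100 kpc. For $\beta=2$ and $w\ge0$,

$$c_t^2=\frac{(v^2+w)(3v^2+w)}{5v^2+3w}\le\frac w3+\frac79v^2\le\frac w3+0.83\,u^2, \tag{36}$$

since $v^2/u^2=3\sqrt x/(1+2x)\le3/\sqrt8$. Take the Newtonian circular velocity to be at most 200 km/s. In the units of Sec. 4, we then have $w\le2250+80000\ln(100/R)$ and $u=4790/R$. This gives $c_t<193$, 164 and 128 km/s at 40, 50 and 66 kpc. A star with $V_t=200$ km/s is supersonic throughout this range. The bound at $R_*$ is $\tau_E<0.23\ {\rm Gyr}/\eta$.

There are two caveats. First, $R_*$ lies in the stellar halo. Old stars are observed there out to beyond 200 kpc [15], but their orbits are typically eccentric and some were accreted late. Eq. (21) applies to each such star while it is fast. We have kept the circular-orbit criterion of Refs. [6, 7] and have not evolved a halo population. As an observational exclusion, Eq. (35) is therefore less direct than Eq. (27).

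Second, the transition to the normal phase is poorly understood, and $R_c$ is sometimes treated as a free parameter [9]. Eq. (33) does not cover cores that are truncated where their pressure exceeds the weight of the envelope. A strongly radial envelope or a rising outer rotation curve can also violate Eq. (32). By Eq. (29), however, subsonic circular orbits at the edge always require $P_r/\rho>\frac58V_c^2$. This exceeds the value $\frac12V_c^2$ of a singular isothermal sphere.

## 6 Conclusion

We have extended the stellar Cherenkov constraint on standard SFDM from an interval of parameters in the MOND limit to general parameters and equilibrium states. Conservation laws bound the energy loss in terms of the amplitude of a star's wake, which we assumed to be linear below a fraction $\eta$ of the nonlinear scale. With this bound, the Milky Way disk leaves no escape through a small sound speed.

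A large sound speed can protect the disk. But it requires a pressure that a virialized envelope cannot confine, so orbits further out remain supersonic. For the halos considered here and $\eta\ge1/8$, there is always a radius with an energy loss time below $10^{10}$ yr. A nonlinear calculation of the wake would fix $\eta$, and a model of the stellar halo would test the outer shell directly.

Our argument needs a slow mode that couples directly to matter. It does not alter the conclusions of Refs. [6, 7] for two-field SFDM or the model of Skordis and Złośnik [16], where this coupling is suppressed.
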